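# The Plateau problem for Gaussian curvature in Hadamard manifolds - a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Smith's existence theorem for locally strictly convex immersions of prescribed Gaussian curvature and prescribed boundary in Hadamard manifolds. Control near the boundary is obtained by following geodesics from the hypersurface until they cross the barrier. The genericity and isotopy hypotheses of the original theorem are not needed.

## 1 - Introduction.

In this paper we give a short solution of the Plateau problem for locally strictly convex (LSC) hypersurfaces of prescribed Gaussian curvature in Hadamard manifolds. Spruck conjectured in [14] that the boundary of a compact LSC hypersurface of $\mathbb R^{n+1}$ with curvature greater than $k>0$ also spans one with constant curvature $k$. This was proved by Guan and Spruck [8] and by Trudinger and Wang [16], using the Perron method. Labourie [10] treated surfaces in negatively curved $3$-dimensional Hadamard manifolds.

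The general case is due to Smith ([12], Theorem 1.2), building on the estimates of [11]. He makes two assumptions on the given hypersurface, called the barrier. Its boundary must be generic, meaning that distinct branches never share a tangent space. It must also be isotopic to a finite cover of a domain in the boundary of a convex set. In [13], which treats more general curvature functions, he removes the second assumption and keeps the first. We require neither:

**Theorem 1.1**

*Let $M$ be an $(n+1)$-dimensional Hadamard manifold, $n\geqslant2$, and let $S$ be a compact, connected $n$-manifold with non-empty boundary. Let $\hat\Sigma=(\hat\imath,S)$ be a smooth LSC immersed hypersurface in $M$, and let $\phi\in C^\infty(M)$ be a positive function such that the Gaussian curvature of $\hat\Sigma$ is everywhere greater than $\phi\circ\hat\imath$. There exists an LSC immersed hypersurface $\Sigma=(i,S)$, smooth up to the boundary, such that:*

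*(a) $i=\hat\imath$ on $\partial S$;*

*(b) $\Sigma$ is bounded by $\hat\Sigma$; and*

*(c) the Gaussian curvature of $\Sigma$ equals $\phi\circ i$.*

Remarks:

(a) "bounded by" has the same meaning as in [12], and is recalled in Section 2;

(b) disconnected barriers are treated one component at a time; and

(c) the conditions $\partial S\neq\emptyset$ and $n\geqslant2$ are tacit in [12], and are necessary. For $\phi=1/2$, there is no solution when the barrier is the unit sphere, nor when it is a plane arc winding one and a half times round the unit circle.

The hard part of [12], occupying its Sections 5 to 8, is to show that solutions are embedded on a uniform scale near the boundary. We replace it by the following observation. A geodesic leaving a solution outwards or tangentially must cross the barrier, and the crossing point depends continuously on the initial vector. Near a boundary point, the initial vectors which do not point appreciably into the barrier form a connected set. All the corresponding geodesics therefore cross the same small piece of the barrier, whatever other sheets pass nearby. This gives, in about a page:

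**Lemma 4.1** (informal statement)

*Near each boundary point, every solution is a graph of bounded gradient over a fixed domain, and lies on the inner side of the barrier.*

The rest of the proof adapts known methods. The use of ends comes from [10] and [12]. The boundary estimate follows Caffarelli, Nirenberg and Spruck [5], with Guan's barrier function [7]. Trudinger's minimisation argument [15] takes the place of Section 9 of [12]. The global estimate is that of [11], computed with the trace as in Yau's work [18]. Counting solutions modulo $2$ along an isotopy is the strategy of [12], and we achieve transversality by moving the boundary, as White does in [17]. The idea of removing the isotopy hypothesis by deforming the barrier onto the boundary of a convex set is taken from [13]. Our starting problem is explicit, so the ambient metric is never deformed. No result of [11], [12] or [13] is assumed.

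The argument is laid out as follows:

(i) in Sections 2 and 3, we define solutions and construct the exit map;

(ii) in Sections 4 to 6, we prove a priori bounds and compactness; and

(iii) in Sections 7 and 8, we deform the data to a problem with exactly one solution, and deduce Theorem 1.1.

## 2 - Ends and Barriers.

Let $M$ and $S$ be as in Theorem 1.1. For an LSC hypersurface $\Sigma=(i,S)$, let $N$ be the unit normal for which the shape operator $A=\nabla N$ is positive definite. Let $K=\det A$, and let $\eta$ be the inward unit conormal along $\partial S$. Hats denote the same objects for $\hat\Sigma$. A **problem** is a pair $(\hat\Sigma,\phi)$ as in Theorem 1.1.

Attach an outer collar $S^c=\partial S\times[0,1[$ to $S$, and call the result $S^+$. Extend $\hat\imath$ to an LSC immersion of $S^+$, and fix a closed ball $B\subseteq M$ containing the image in its interior. We call $\Sigma$ **admissible** if it lies in the interior of $B$, if $i=\hat\imath$ on $\partial S$, and if, at each point of $\partial S$:
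$$
\hat\eta=\cos\alpha\,\eta+\sin\alpha\,N,\qquad \hat N=\cos\alpha\,N-\sin\alpha\,\eta,\qquad \alpha\in]0,\pi[.\tag{1}
$$

In this case, define $\tilde\Sigma=(\tilde\imath,S^+)$ by $\tilde\imath=i$ on $S$ and $\tilde\imath=\hat\imath$ on $S^c$. Every point of $S^+$ has a **convex chart** $(V,Q)$: a neighbourhood $V$ which $\tilde\imath$ maps homeomorphically onto an open subset of the boundary of a convex body $Q$. For $Q$ we take the part of a small ball on the inner side of $\tilde\Sigma$. At points of $\partial S$ this is convex because, by (1), it is the intersection of the inner sides of $\hat\Sigma$ and $\Sigma$, both locally extended.

Let $\pi_Q$ be the closest point projection onto $Q$. The **end** $\mathcal E$ of $\tilde\Sigma$, truncated at $\partial B$, is the set of pairs $(x,q)\in S^+\times B$ such that $q\notin Q^\circ$ and $\pi_Q(q)=\tilde\imath(x)$ in a convex chart about $x$. Write:
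$$
\pi(x,q)=x,\qquad I(x,q)=q,\qquad d(x,q)=\operatorname{dist}(\tilde\imath(x),q).
$$
We say that $(x,q)$ lies **over** $x$, and we give $\mathcal E$ the metric pulled back by $I$. The standard properties of convex sets in Hadamard manifolds ([3], II.2.4 and II.2.5) give:

(E1) $I$ maps the part of $\mathcal E$ over $V$ homeomorphically onto a relatively open subset of $B\setminus Q^\circ$;

(E2) $d$ is convex along geodesics, and $\pi$ does not increase the lengths of curves; and

(E3) if admissible pairs $(\Sigma_k,\hat\Sigma_k)$ converge smoothly to an admissible pair, then the same sets $V$ serve for all large $k$, with $Q_k\to Q$ and $\pi_{Q_k}\to\pi_Q$ uniformly on $B$.

The end $\hat{\mathcal E}$ of $(\hat\imath,S^+)$ is defined in the same way.

In [12], $\Sigma$ is said to be **bounded by** $\hat\Sigma$ if $(\hat\imath,S^+)$ is the frontier of a subset $W$ of the untruncated end with the following properties. It contains $\tilde\Sigma=\{d=0\}$, it agrees with $\tilde\Sigma$ outside a compact set, and it is **semi-convex**: it contains every geodesic segment of the end whose endpoints it contains. We work with a formulation which is easier to deform.

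**Definition 2.1**

*An admissible $\Sigma$ is a **solution** of $(\hat\Sigma,\phi)$ if $K=\phi\circ i$ and there is a continuous injection $\Phi:\hat{\mathcal E}\to\mathcal E$ which satisfies $I\circ\Phi=\hat I$ and is the identity over $S^c$.*

By injectivity, $\Phi$ sends points over $S$ to points over $S$, so the choice of collar plays no role. Put:
$$
j(y)=\Phi(y,\hat\imath(y)),\qquad O=\Phi(\{\hat d>0\}),\qquad W=\mathcal E\setminus O.
$$

**Lemma 2.2**

*Let $\Sigma$ be a solution. Then:*

*(i) $W$ is semi-convex, contains $\{d=0\}$, misses $I^{-1}(\partial B)$ and has frontier $j(S^+)$, and $\Sigma$ is bounded by $\hat\Sigma$;*

*(ii) $d\circ j>0$ on the interior of $S$; and*

*(iii) $\operatorname{Vol}(\Sigma)\leqslant\operatorname{Vol}(\hat\Sigma)$.*

**Proof:** (i) In charts, $\Phi$ is the identity. Hence $O$ is open and misses $\{d=0\}$. The image of $\Phi$ is closed, since the part of $\hat{\mathcal E}$ over $S$ is compact. The frontier of $O$ is therefore $j(S^+)$. It follows that $O$ meets the connected set $I^{-1}(\partial B)$ in a non-empty, open and closed subset, and so contains it. Over $S^+\setminus S$, the set $W$ reduces to $\{d=0\}$, and over $S$ it is compact.

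A geodesic segment with endpoints in $W$ stays in $I^{-1}(B)$, since $B$ is convex. On a maximal subarc lying in $O$, the function $\hat d\circ\Phi^{-1}$ would be convex and positive, and would tend to zero at both ends. There is thus no such subarc.

(ii) Suppose that $y$ is an interior point and that $j(y)=(x,\tilde\imath(x))$. By injectivity, $x\notin S^c$. By (E1), $Q\subseteq\hat Q$ near the common boundary point $i(x)=\hat\imath(y)$. Thus $A(x)\geqslant\hat A(y)$, which contradicts $\phi<\hat K$.

(iii) The map $\pi\circ j:S\to S$ does not increase lengths. It is the identity on $\partial S$, so it has degree $1$ modulo $2$ and is onto. $\square$

**Lemma 2.3**

*Let $(\hat\Sigma_k,\phi_k)\to(\hat\Sigma,\phi)$ be problems. Let $\Sigma_k\to\Sigma$ be admissible hypersurfaces for these problems, of curvatures $\phi_k$ and $\phi$, all convergence being smooth. Then $\Sigma$ is a solution if and only if $\Sigma_k$ is a solution for all large $k$.*

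**Proof:** Suppose that $\Sigma$ is a solution. Let $z=(y,q)\in\hat{\mathcal E}$ lie over $S$, and let $(V,Q)$ be a chart about $\pi\Phi(z)$. We claim:

$(*)$ for large $k$, every $(y',q')\in\hat{\mathcal E}_k$ in a fixed neighbourhood of $z$ satisfies $q'\notin Q_k^\circ$.

This is clear if $q\notin Q$. Otherwise, Lemma 2.2 gives $y\in\partial S$ and $q=\hat\imath(y)$, and then $Q_k\subseteq\hat Q_k$ near $q$ by (1).

Near $z$, we may thus define $\Phi_k(y',q')$ as the point of $\mathcal E_k$ over $V$ with second coordinate $q'$. Finitely many such neighbourhoods cover the part of $\hat{\mathcal E}_k$ over $S$. If they are small and $k$ is large, then on each of them $\pi\Phi_k$ stays close to $\pi\Phi(z)$. By (E1), the local definitions then agree with each other and with the identity over $S^c$. Moreover, $\Phi_k(z_k)\to\Phi(z)$ whenever $z_k\to z$.

If $\Phi_k(z_k)=\Phi_k(z_k')$ with $z_k\neq z_k'$ for infinitely many $k$, then a subsequence of these pairs converges. The two limits coincide, because $\Phi$ is injective. This contradicts (E1), so $\Phi_k$ is injective for large $k$.

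Conversely, suppose that the $\Sigma_k$ are solutions. Identify the part of $\hat{\mathcal E}_k$ over $S$ with $S\times[0,1]$ by rescaling the normal geodesics. By (E2), the maps $\pi\Phi_k$ are uniformly Lipschitz. A subsequence of $(\Phi_k)$ therefore converges to a continuous map $\Phi:\hat{\mathcal E}\to\mathcal E$, and only injectivity is in question.

Suppose that $\Phi(y_1,q)=\Phi(y_2,q)$ with $y_1\neq y_2$. Let $\hat Q_1,\hat Q_2$ be the convex bodies of charts about $y_1,y_2$. There are points $q'\in B$ arbitrarily close to $q$ and outside both bodies: if $q$ lies on both boundaries, move along a common tangent geodesic. For large $k$, such a point has two distinct preimages in $\hat{\mathcal E}_k$, close to $(y_1,q)$ and $(y_2,q)$. Their images under $\Phi_k$ lie over one chart, and so coincide by (E1). This contradicts the injectivity of $\Phi_k$. $\square$

## 3 - The Exit Map.

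Let $\Sigma$ be a solution. Let $\mathcal H$ be the bundle over $S$ whose fibre at $x$ is the closed hemisphere of unit vectors $v\in T_{i(x)}M$ with $\langle v,N\rangle\geqslant0$. Write $\gamma_v(t)=\operatorname{Exp}(tv)$.

**Lemma 3.1**

*There are continuous maps $e:\mathcal H\to S$ and $\ell:\mathcal H\to[0,\infty[$ such that:*

*(i) $\gamma_v(\ell(v))=\hat\imath(e(v))$;*

*(ii) if $v$ is based at an interior point, then $\ell(v)>0$ and $e(v)$ is an interior point; and*

*(iii) if $v$ is based at $p\in\partial S$ and $\langle v,\hat N\rangle\geqslant0$, then $e(v)=p$.*

*In particular, $\Sigma$ lies in every ball which contains $\hat\Sigma$.*

**Proof:** Let $v$ be based at $x$. By strict convexity, $\gamma_v$ leaves the convex body of a chart about $x$ at once. It therefore lifts to $\mathcal E$, starting at $(x,i(x))$. By (E2), $d$ is positive and increasing along the lift for $t>0$. While the lift is in $W$, it thus stays in the compact part of $W$ over $S$, and can be continued. By Lemma 2.2, it enters $O$ before $\gamma_v$ leaves $B$, and never returns to $W$. So it lies in $W$ exactly on an interval $[0,\ell(v)]$, and at time $\ell(v)$ it equals $j(e(v))$ for a unique $e(v)\in S^+$.

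If $\ell(v)>0$, then $d(j(e(v)))>0$, so $e(v)$ is interior to $S$. If $\ell(v)=0$, then Lemma 2.2(ii) gives $e(v)=x\in\partial S$. This proves (i) and (ii). In case (iii), $\gamma_v$ also leaves $\hat Q$ at once, so its lift enters $O$ immediately.

Since $O$ is open, $\ell$ is upper semi-continuous. Since $\hat\Sigma$ contains no geodesic segment, the lift lies in the interior of $W$ for a dense set of times in $[0,\ell(v)]$. Hence $\ell$ is also lower semi-continuous. As $j$ embeds $S$, the map $e$ is continuous.

Finally, if $v$ is tangent to $\Sigma$ at $x$, then $\pm v\in\mathcal H$. Thus $i(x)$ lies on a geodesic segment with endpoints in $\hat\Sigma$. $\square$

## 4 - First Order Bounds.

Fix a smooth family of problems parametrised by a compact set. In Sections 4 to 6, constants are called **uniform** if they depend only on $M$ and this family. The letters $c$ and $C$ denote positive uniform constants.

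**Lemma 4.1**

*There is a uniform $\delta>0$ with the following property. For each problem and each $p\in\partial S$, there are normal coordinates $(x,x_{n+1})$ about $\hat\imath(p)$ and a closed smooth domain $\Omega\subseteq\mathbb R^n$, with $0\in\partial\Omega$, such that, writing $\Omega_\delta=\Omega\cap\{|x|<\delta\}$:*

*(i) a neighbourhood of $p$ in $\hat\Sigma$ is the graph of a function $\hat u$ over $\Omega_\delta$, with $D^2\hat u\geqslant c\operatorname{Id}$, and $\hat u$ and $\partial\Omega$ have uniformly bounded derivatives of every order; and*

*(ii) for every solution $\Sigma$, a neighbourhood of $p$ in $\Sigma$ is the graph of a function $u$ over $\Omega_\delta$, with $\langle N,\partial_{n+1}\rangle<0$ and:*
$$
u\geqslant\hat u,\qquad u=\hat u\ \text{ on }\partial\Omega,\qquad |Du|\leqslant C.
$$

**Proof:** Let $B_r$ be the open ball of radius $r$ about $\hat\imath(p)$. Let $z$ be the signed distance to the sheet of $(\hat\imath,S^+)$ through $p$, positive on the outer side, and put $\rho=z+z^2$. For a small uniform $r$, the map $\hat\imath$ embeds an open neighbourhood $P\subseteq S^+$ of $p$ onto $\{\rho=0\}\cap B_r$, and on $B_r$:
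$$
|\nabla\rho|\leqslant2,\qquad\operatorname{Hess}\rho\geqslant2c\operatorname{Id}.
$$
Choose $\epsilon>0$ and $\delta_1\in]0,r/4[$ so small that $ct^2-\epsilon t-2\delta_1>0$ for all $t\geqslant r/4$. Let $D$ be the connected component of $i^{-1}(B_{\delta_1})$ containing $p$, and define:
$$
\mathcal V=\{v\in\mathcal H\text{ based in }D\ :\ d\rho(v)\geqslant-\epsilon\}.
$$

*Step 1: $e(\mathcal V)\subseteq P$.* Each fibre of $\mathcal V$ is the intersection of two closed caps in an $n$-sphere, each containing a hemisphere. Since $n\geqslant2$, it is non-empty and connected. The projection $\mathcal V\to D$ is proper, so $\mathcal V$ is connected.

The set $\mathcal V\cap e^{-1}(P)$ is open in $\mathcal V$. It contains the unit vectors tangent to $\partial S$ at $p$, by Lemma 3.1(iii). If $v$ belongs to it, then $\gamma_v([0,\ell])\subseteq B_r$, because balls are convex. Taylor's formula gives:
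$$
0=\rho(\gamma_v(\ell))\geqslant-2\delta_1-\epsilon\ell+c\ell^2.
$$
Hence $\ell<r/4$, and $e(v)$ lies in the compact set $P\cap\hat\imath^{-1}(\overline B_{r/2})$. So $\mathcal V\cap e^{-1}(P)$ is also closed, and is all of $\mathcal V$.

*Step 2: $\rho\circ i\leqslant0$ on $D$, and $D\cap\partial S\subseteq P$.* At any point of $D$, choose $v\in\mathcal H$ with $d\rho(v)\geqslant0$. Then $\rho\circ\gamma_v$ is non-decreasing on $[0,\ell]$, and vanishes at $\ell$ by Step 1. This proves the first assertion. At a point $y\in D\cap\partial S$, choose a unit vector $v$ tangent to $\partial S$ with $d\rho(v)\geqslant0$. Then $y=e(v)\in P$.

*Step 3: the gradient bound.* Let $v_0$ be the initial unit vector of the geodesic from $\hat\imath(p)$ to $\hat\imath(p')$, where $p'\in P\setminus S$ is at a small uniform distance from $p$ along the collar. Then $-\epsilon<d\rho(v_0)<0$, and this geodesic crosses $\hat\imath(P)$ transversally at $\hat\imath(p')$. Thus, for every unit vector $v$ in a uniform neighbourhood $\mathcal U$ of $v_0$, we have $d\rho(v)>-\epsilon$, and $\gamma_v$ meets $\hat\imath(P\setminus S)$ at a positive time.

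Suppose that some $v\in\mathcal U\cap\mathcal H$ is based at a point of $D\setminus\partial S$. While $\gamma_v$ is in $B_r$, the function $\rho\circ\gamma_v$ is strictly convex. It is non-positive at $0$, so it has at most one positive zero. By Step 1 and Lemma 3.1(ii), this zero is $\ell(v)$. Hence $e(v)\in P\setminus S$, which is impossible, since $e$ takes values in $S$.

Take normal coordinates with $\partial_{n+1}=v_0$ at the origin. After reducing $\delta_1$, we have shown that $\langle v,N\rangle<0$ on $D\setminus\partial S$ for all $v$ within a uniform angle of $\partial_{n+1}$. Therefore:
$$
\langle N,\partial_{n+1}\rangle\leqslant-c\quad\text{on }D.\tag{2}
$$

*Step 4: the graphs.* Since $d\rho(v_0)<0$, near the origin $\{\rho\leqslant0\}=\{x_{n+1}\geqslant\hat u(x)\}$ for a smooth function $\hat u$. The Christoffel symbols vanish at the origin, so $D^2\hat u(0)>0$. Letting $\Omega$ be the projection of $\hat\imath(P\cap S)$ near the origin, we obtain (i).

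By (2), the projection of $D$ to $\mathbb R^n$ is a local diffeomorphism whose local inverses have uniformly bounded derivative. The frames $(\eta,N)$ and $(\hat\eta,\hat N)$ have the same orientation by (1), and both normals have negative product with $\partial_{n+1}$. Hence $\eta$, like $\hat\eta$, projects to a vector pointing into $\Omega$.

Now lift the inward normal segments of $\partial\Omega$ near $0$ to $D$, starting from the corresponding points of $\partial S$. For a uniform time, the lifts stay in $D$. They do not meet $\partial S$ again, since $D\cap\partial S$ projects into $\partial\Omega$ by Step 2. They sweep out the required graph, and $u\geqslant\hat u$ by Step 2. $\square$

## 5 - Second Order Bounds.

**Lemma 5.1**

*Every solution satisfies $\|A\|\leqslant C$.*

The bounds along the boundary all follow from one inequality:

**Proposition 5.2**

*Let $p\in\partial S$. Let $X$ be a field of vectors of $M$ defined along a uniform neighbourhood of $p$ in $\partial S$, with uniformly bounded $C^2$ norm. If $\langle X,N\rangle\geqslant0$, with equality at $p$, then $A(\eta,X)\geqslant-C$ at $p$.*

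**Proof:** We use the coordinates of Lemma 4.1. Put $\nu=dx_{n+1}-u_kdx_k$ and $E_i=\partial_i+u_i\partial_{n+1}$. Then $\langle\cdot,N\rangle=-\nu/|\nu|$, and:
$$
w_{ij}:=|\nu|A(E_i,E_j)=u_{ij}+G_{ij}(x,u,Du),\qquad G_{ij}=\Gamma^c_{ab}E_i^aE_j^b\nu_c.
$$
The equation $K=\phi$ takes the form:
$$
\log\det w=\Psi(x,u,Du),\tag{3}
$$
with $\Psi$ smooth. Let $(w^{ij})$ be the inverse of $w$, and let $T$ be its trace. Since $\det w\leqslant C$, we have $T\geqslant c$. Define:
$$
\mathcal Lh=w^{ij}h_{ij}+\Big(w^{ij}\frac{\partial G_{ij}}{\partial u_k}-\frac{\partial\Psi}{\partial u_k}\Big)h_k.
$$
Differentiating (3) gives $|\mathcal Lu_k|\leqslant CT$.

Extend the components of $X$ to functions of $x$ with bounded $C^2$ norm, and put $F=X^ku_k-X^{n+1}=|\nu|\langle X,N\rangle$. Since $w^{ij}u_{jk}=\delta^i_k-w^{ij}G_{jk}$, we obtain:
$$
|F|\leqslant C,\qquad|\mathcal LF|\leqslant CT.
$$

Let $s$ be the Euclidean distance to $\partial\Omega$. Take $\tau\leqslant1\leqslant\Lambda$, reduce $\delta$ so that $\Lambda\delta\leqslant\tau$, and define:
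$$
b=u-\hat u+\tau s-\Lambda s^2+\tau|x|^2.
$$
On $\Omega_\delta$, we have $b\geqslant\tau|x|^2$ and $|Db|\leqslant C$. Also, $G$ and $\partial G/\partial u_k$ are $O(\delta)$, because the coordinates are normal. Writing $D^2\hat u\geqslant3c_1\operatorname{Id}$, we get:
$$
\mathcal Lb\leqslant C_1+(C_1\tau-3c_1)T-2\Lambda w^{ij}s_is_j,
$$
where $C_1$ is independent of $\tau$ and $\Lambda$. Fix $\tau\leqslant c_1/C_1$. By the arithmetic-geometric mean inequality:
$$
c_1T+2\Lambda w^{ij}s_is_j\geqslant n\big(2\Lambda c_1^{n-1}/\det w\big)^{1/n}.
$$
The right-hand side exceeds $C_1$ for a large uniform $\Lambda$, and then $\mathcal Lb\leqslant-c_1T$.

For a large uniform $C_2$, the function $F+C_2b$ thus satisfies $\mathcal L(F+C_2b)\leqslant0$, and is non-negative on the boundary of $\Omega_\delta$. By the maximum principle it is non-negative on $\Omega_\delta$. It vanishes at $0$, so $\partial_\eta F\geqslant-C$ there. Finally, at $p$:
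$$
\partial_\eta F=|\nu|\big(A(\eta,X)+\langle\nabla_\eta X,N\rangle\big).\qquad\square
$$

**Proposition 5.3**

*Every solution satisfies $\|A\|\leqslant C$ along $\partial S$.*

**Proof:** For a unit vector $\xi$ tangent to $\partial S$, let $k(\xi)$ be the component of $-\nabla_\xi\xi$ normal to the boundary. It depends only on the problem, and:
$$
A(\xi,\xi)=\langle k(\xi),N\rangle\leqslant C,\qquad\langle k(\xi),\hat N\rangle=\hat A(\xi,\xi)\geqslant c_2>0.
$$
Proposition 5.2, applied to $X=\pm\xi$ for a unit tangent field $\xi$ of $\partial S$, gives $|A(\eta,\xi)|\leqslant C$.

Let $m$ be the minimum of $A(\xi,\xi)$ over all unit vectors tangent to $\partial S$, attained by $\xi$ at $p$. We claim that $m\geqslant c$, and may assume that $m\leqslant c_2/2$. Extend $\xi$ to a unit tangent field of $\partial S$, and $N(p)$ to a unit field $Z$ along $\partial S$, both with uniform bounds near $p$. Put $X=k(\xi)-mZ$. Then $\langle X,N\rangle\geqslant0$, and $X=\langle k(\xi),\eta\rangle\eta$ at $p$. Proposition 5.2 gives, at $p$:
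$$
\langle k(\xi),\eta\rangle A(\eta,\eta)\geqslant-C.
$$
On the other hand, by (1):
$$
c_2\leqslant\langle k(\xi),\hat N\rangle=m\cos\alpha-\langle k(\xi),\eta\rangle\sin\alpha,
$$
so $\langle k(\xi),\eta\rangle\leqslant-c_2/2$. Hence $A(\eta,\eta)\leqslant C$ at $p$, and $A(p)$ is bounded. Since $\det A\geqslant c$, its eigenvalues are bounded below, which proves the claim.

At any boundary point, let $A'$ be the restriction of $A$ to $T\partial S$, and let $a$ be the vector of mixed terms. We now know that $A'\geqslant c\operatorname{Id}$ and $|a|\leqslant C$. Therefore:
$$
A(\eta,\eta)=\phi/\det A'+\langle A'^{-1}a,a\rangle\leqslant C.\qquad\square
$$

**Proof of Lemma 5.1:** Let $\lambda_1,\dots,\lambda_n$ be the principal curvatures. Put $H=\sum\lambda_i$, $T=\sum\lambda_i^{-1}$ and $Lh=\operatorname{Tr}(A^{-1}\operatorname{Hess}^\Sigma h)$. Both $H$ and $T$ are bounded below, and $\Sigma\subseteq B$. Simons' identity ([9], Lemma 2.1) reads:
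$$
\operatorname{Hess}^\Sigma H=\Delta A-HA^2+|A|^2A+O(H).
$$
Applying $\Delta$ to the equation $\log\det A=\log\phi$ gives, in a principal frame:
$$
\operatorname{Tr}(A^{-1}\Delta A)=Y+O(H),\qquad Y:=\sum_{i,j,k}\frac{A_{ij;k}^2}{\lambda_i\lambda_j}.
$$
Since $n|A|^2\geqslant H^2$, it follows that $LH\geqslant Y-CHT$.

By the Codazzi equations, $H_{;i}=\sum_kA_{ik;k}+O(1)$. By the Cauchy-Schwarz inequality, $(\sum_kA_{ik;k})^2\leqslant H\sum_kA_{ik;k}^2/\lambda_k$. Hence $\sum_iH_{;i}^2/\lambda_i\leqslant HY+CT|\nabla H|$, and so:
$$
L\log H\geqslant-CT-CT|\nabla H|/H^2.
$$

Let $\psi$ be half the squared distance to the centre of $B$. Its Hessian in $M$ is at least $\operatorname{Id}$, so $L\psi\geqslant T-C$. At an interior maximum of $\log H+\Lambda\psi$, we have $|\nabla H|\leqslant C\Lambda H$, and therefore:
$$
0\geqslant-C_3T-C_3\Lambda T/H+\Lambda(T-C_3),
$$
with $C_3$ independent of $\Lambda$. Take $\Lambda=4C_3$. At this point, either $H\leqslant4C_3$ or $T\leqslant2C_3$. In the second case, every $\lambda_i$ is bounded below, and $\det A=\phi$ again bounds $H$. A maximum on the boundary is controlled by Proposition 5.3. $\square$

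## 6 - Compactness.

**Lemma 6.1**

*Let $(\hat\Sigma_k,\phi_k)\to(\hat\Sigma,\phi)$ be problems of the family, with solutions $\Sigma_k$. After reparametrisations fixing $\partial S$, a subsequence of $(\Sigma_k)$ converges smoothly to a solution of $(\hat\Sigma,\phi)$.*

We use two classical theorems.

(A) Consider a smooth solution of a smooth equation $F(D^2u,Du,u,x)=0$ which is concave in $D^2u$ and uniformly elliptic along $u$. Suppose it is defined on a ball, or on a half-ball with smooth Dirichlet data on the flat side. Then a $C^2$ bound implies bounds of every order on smaller balls or half-balls. This is the Evans-Krylov theorem and its boundary version, followed by the Schauder estimates ([4], and [6], Chapters 6 and 17).

(B) Consider a sequence of closed immersed hypersurfaces in a bounded subset of $\mathbb R^{n+1}$. If their volumes are bounded, as are their shape operators and each covariant derivative of these, then a subsequence converges smoothly after reparametrisation ([2], Theorem 1.3).

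**Proof of Lemma 6.1:** By Lemmas 4.1 and 5.1, each $\Sigma_k$ is covered by graphs of uniform size with bounded $C^2$ norm. These graphs satisfy equations of the form (3), with $c\operatorname{Id}\leqslant w\leqslant C\operatorname{Id}$. By (A), they have uniform bounds of every order. Volumes are bounded by Lemma 2.2.

Identify $M$ with $\mathbb R^{n+1}$ by normal coordinates. Using these graphs, extend $\Sigma_k$ slightly past its boundary, thicken it on one side by a uniform amount, and round the edges with a fixed profile. This gives a closed immersed hypersurface containing $\Sigma_k$, to which (B) applies. Since the boundary graphs have uniform size, the embeddings of $\partial S$ subconverge to an embedding in the limit. After reparametrisations fixing $\partial S$, a subsequence of $(\Sigma_k)$ thus converges to an LSC hypersurface $\Sigma=(i,S)$, with $i=\hat\imath$ on $\partial S$ and $K=\phi\circ i$.

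By Lemma 3.1, $\Sigma$ lies in the interior of $B$. It satisfies (1) with $\alpha\in[0,\pi]$. If $\alpha=\pi$ at some point, then $A=-\hat A$ on $T\partial S$ there, which is impossible. Suppose that $\alpha=0$ at $p$, and take the limit of the graphs of Lemma 4.1 at $p$. The function $u-\hat u$ is non-negative on $\Omega_\delta$, and vanishes at $0$ together with its gradient. Its Hessian at $0$ is then non-negative on a half-space of directions, hence on all directions. This gives $A\geqslant\hat A$, contradicting $\phi<\hat K$. So $\Sigma$ is admissible, and it is a solution by Lemma 2.3. $\square$

## 7 - A Rigid Problem.

Let $\Sigma$ satisfy $K=\phi\circ i$. Under a variation of $i$ with velocity $X$, the derivative of $\log K-\log(\phi\circ i)$ is $J\langle X,N\rangle$, where:
$$
Jh=-Lh+\mu h.
$$
Here $L$ is as in Section 5, and $\mu$ is a smooth function. Fix $\beta\in]0,1[$, and let $C_0^{2,\beta}$ be the space of $C^{2,\beta}$ functions on $S$ which vanish on $\partial S$. Then $J:C_0^{2,\beta}\to C^\beta$ is Fredholm of index $0$. We call $\Sigma$ **non-degenerate** if this map is invertible.

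Fix $o\in M$, let $\varrho$ be the distance to $o$, and choose $R$ so that $\varrho<R$ on $\hat\Sigma$. From now on, $B=\{\varrho\leqslant2R\}$.

**Lemma 7.1**

*$\hat\Sigma$ is isotopic, through LSC immersions in the interior of $B$, to the barrier of a problem $(\hat\Sigma_0,\phi_0)$ which has exactly one solution up to reparametrisation. This solution is non-degenerate.*

**Proposition 7.2**

*$\hat\imath$ is isotopic, through LSC immersions in $\{\varrho\leqslant R\}$, to an immersion $i_0$ into the sphere $\{\varrho=R\}$ whose image lies in an open ball $B'$ of radius $R/2$ centred on that sphere.*

**Proof:** Pull back the metric of $M$ to $S\times[0,\infty[$ by $(y,s)\mapsto\operatorname{Exp}(s\hat N(y))$. The function $s$ is convex, so for $t\in]0,1]$ the function $(1-t)s+t(\varrho^2-R^2)$ is strictly convex. For every $t\in[0,1]$, it has exactly one zero on each normal ray, and this zero is simple. The zero sets form an LSC isotopy from $\hat\imath$ to an immersion $g$ into the sphere.

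Every immersion of $S$ into the sphere is LSC, so it remains to shrink the image. Choose a point $q$ of the sphere outside $g(\partial S)$. The set $g^{-1}(q)$ is finite. Push $S$ slightly into itself along a collar. Then apply an isotopy of the interior of $S$ which carries finitely many points of the vacated collar onto $g^{-1}(q)$. Such an isotopy exists because $S$ is connected and $n\geqslant2$. Composing with $g$, we reach an immersion which misses $q$. Dilations in stereographic coordinates from $q$ now shrink its image as much as we like. $\square$

**Proof of Lemma 7.1:** Let $\kappa(q)$ be the Gaussian curvature at $q$ of the sphere about $o$ through $q$. Let $\phi_0$ be a smooth positive function on $M$ such that:
$$
\phi_0=\kappa\exp(R-\varrho)\quad\text{on }B'.
$$
Then $\Sigma_0=(i_0,S)$ has curvature $\phi_0$. On the concentric spheres, $\log K-\log\phi_0=\varrho-R$. Thus $J1=1$, so $J=-L+1$, and $\Sigma_0$ is non-degenerate.

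Solve $Jf=1$ with $f=0$ on $\partial S$. By the maximum principle and Hopf's lemma, $f>0$ in the interior and $\partial_\eta f>0$. Extend $i_0$ to $S^+$ within the sphere, and extend $f$ so that it is negative on $S^+\setminus S$. Put $\hat\imath_0=\operatorname{Exp}(\epsilon fN)$.

For small $\epsilon>0$, the hypersurface $\hat\Sigma_0=(\hat\imath_0,S)$ is LSC, is isotopic to $\Sigma_0$, and lies in $B'\cap\{\varrho\geqslant R\}$. On it, $\log K-\log\phi_0=\epsilon+O(\epsilon^2)>0$. So $(\hat\Sigma_0,\phi_0)$ is a problem, for which $\Sigma_0$ is admissible.

The hypersurface $\tilde\Sigma_0$ is the radial graph of $R+\epsilon\min(f,0)$, and $(\hat\imath_0,S^+)$ is that of $R+\epsilon f$. Their convex charts are therefore nested, and they converge to those of $(i_0,S^+)$ as $\epsilon\to0$. Thus $(*)$ holds with $\Phi=\operatorname{Id}$, and the construction in the first half of the proof of Lemma 2.3 shows that $\Sigma_0$ is a solution for small $\epsilon$.

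Now let $\Sigma=(i,S)$ be any solution. By Lemma 3.1, it lies in $B'$. At a maximum of $\varrho\circ i$ with $\varrho>R$, we would have $N=\nabla\varrho$ and $K\geqslant\kappa>\phi_0$, which is impossible.

At a minimum with $\varrho<R$, we would have $N=\pm\nabla\varrho$. If $N=\nabla\varrho$, then $K\leqslant\kappa<\phi_0$, which is again impossible. If $N=-\nabla\varrho$, then $\gamma_N$ heads towards $o$. It reaches $\hat\Sigma_0$ without leaving the convex set $B'$, hence before reaching $o$. The exit point then has $\varrho<R$, whereas $\varrho\geqslant R$ on $\hat\Sigma_0$.

Thus $\varrho\circ i\equiv R$ and $N=\nabla\varrho$. The continuous map $h=e\circ N:S\to S$ then satisfies $i=i_0\circ h$. By Lemma 3.1, it preserves the interior and is the identity on $\partial S$. It is therefore a local diffeomorphism and a one-sheeted covering, so $\Sigma$ is a reparametrisation of $\Sigma_0$. $\square$

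## 8 - Existence.

**Proposition 8.1**

*At any solution, there are finitely many smooth functions $h_1,\dots,h_m$ on $S$ such that $Jh_1,\dots,Jh_m$ span $C^\beta$ modulo $J(C_0^{2,\beta})$.*

**Proof:** The annihilator of $J(C_0^{2,\beta})$ is the finite-dimensional space of smooth functions $\chi$ with $J^*\chi=0$ and $\chi|_{\partial S}=0$. It suffices to show that if such a $\chi$ annihilates $Jh$ for every smooth $h$, then $\chi=0$.

By Green's formula, the normal derivative of $\chi$ vanishes on $\partial S$. Extend $J$ to $S^+$, shortening the collar to keep it elliptic, and extend $\chi$ by zero. We obtain a weak, hence smooth, solution of $J^*\chi=0$ which vanishes on an open set. By Aronszajn's theorem [1], a solution of a second order linear elliptic equation with smooth coefficients which vanishes on an open subset of a connected manifold is zero. $\square$

**Proof of Theorem 1.1:** By Lemma 2.2, it suffices to show that $(\hat\Sigma,\phi)$ has a solution. Suppose that it has none.

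Let $(\hat\imath_t)_{t\in[0,1]}$ be a smooth LSC isotopy from the barrier $\hat\imath_0$ of Lemma 7.1 to $\hat\imath_1=\hat\imath$. Put $\phi_t=\sigma(t)\phi_0^{1-t}\phi^t$. Here $\sigma$ is smooth and positive, equals $1$ at $t=0$ and $t=1$, and is small enough in between for every $(\hat\imath_t,\phi_t)$ to be a problem.

Identify $M$ with $\mathbb R^{n+1}$. Given smooth maps $X_1,\dots,X_m:S\to\mathbb R^{n+1}$ and small $a\in\mathbb R^m$, set:
$$
\hat\imath_{t,a}=\hat\imath_t+\sum_la_lX_l.
$$
Let $\mathcal Z$ be the space of triples $(t,a,[\Sigma])$, where $\Sigma$ solves $(\hat\imath_{t,a},\phi_t)$ and is taken modulo diffeomorphisms fixing $\partial S$. In the quotient of the $C^\infty$ topology, $\mathcal Z$ is second countable. It is also Hausdorff: diffeomorphisms relating two convergent sequences of immersions are isometries between convergent metrics, and so subconverge. By Lemma 6.1, the projection of $\mathcal Z$ to $(t,a)$ is proper. In particular, the fibre $\mathcal Z_0=\{a=0\}$, which does not depend on the $X_l$, is compact.

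Let $(t_0,0,[i])\in\mathcal Z_0$. For $(t,a)$ near $(t_0,0)$, every immersion near $i$ with the boundary values of $\hat\imath_{t,a}$ is, after reparametrisation, the normal graph over $i+\hat\imath_{t,a}-\hat\imath_{t_0}$ of a unique small function $f$ vanishing on $\partial S$. Let $\mathcal F(t,a,f)\in C^\beta$ be the value of $\log K-\log\phi_t$ on this graph. The map $\mathcal F$ is smooth for $f\in C_0^{2,\beta}$. By elliptic regularity and Lemma 2.3, its zeros near $(t_0,0,0)$ parametrise a neighbourhood of our point in $\mathcal Z$. At this point:
$$
D_f\mathcal F=J,\qquad\partial_{a_l}\mathcal F=J\langle X_l,N\rangle.
$$

By Proposition 8.1, a finite choice of the $X_l$ makes $D\mathcal F$ surjective here. The same choice works at nearby points of $\mathcal Z_0$. By compactness, one finite collection works throughout $\mathcal Z_0$. The implicit function theorem now covers $\mathcal Z_0$ by finitely many open subsets of $\mathcal Z$, each a smooth $(m+1)$-manifold on which $a$ is a smooth function. By properness, these sets contain every point of $\mathcal Z$ for which $a$ is small.

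Again by properness, for small $a$ there is no point with $t=1$. By Lemma 7.1, properness and the implicit function theorem, there is exactly one point with $t=0$, and $(t,a)$ are coordinates of $\mathcal Z$ near it. By Sard's theorem, we may choose a small $a$ which is a regular value on each of the finitely many open sets. The fibre of $\mathcal Z$ over $a$ is then a compact $1$-manifold with exactly one boundary point. No such manifold exists, and so $(\hat\Sigma,\phi)$ has a solution. $\square$

## A - Bibliography.

[1] Aronszajn N., A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, *J. Math. Pures Appl.* **36** (1957), 235–249

[2] Breuning P., Immersions with bounded second fundamental form, *J. Geom. Anal.* **25** (2015), 1344–1386, arXiv:1201.4562

[3] Bridson M. R., Haefliger A., *Metric spaces of non-positive curvature*, Springer, Berlin, (1999)

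[4] Caffarelli L., Kohn J. J., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second-order elliptic equations II, *Comm. Pure Appl. Math.* **38** (1985), 209–252

[5] Caffarelli L., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second-order elliptic equations I, *Comm. Pure Appl. Math.* **37** (1984), 369–402

[6] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Springer, Berlin, (2001)

[7] Guan B., The Dirichlet problem for Monge-Ampère equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature, *Trans. Amer. Math. Soc.* **350** (1998), 4955–4971

[8] Guan B., Spruck J., The existence of hypersurfaces of constant Gauss curvature with prescribed boundary, *J. Differential Geom.* **62** (2002), 259–287

[9] Huisken G., Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature, *Invent. Math.* **84** (1986), 463–480

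[10] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[11] Smith G., Compactness results for immersions of prescribed Gaussian curvature I - analytic aspects, arXiv:0912.0248

[12] Smith G., Compactness for immersions of prescribed Gaussian curvature II - geometric aspects, arXiv:1002.2982

[13] Smith G., The Plateau problem for convex curvature functions, *Ann. Inst. Fourier* **70** (2020), 1–66

[14] Spruck J., Fully nonlinear elliptic equations and applications to geometry, *Proceedings of the International Congress of Mathematicians* (Zürich, 1994), 1145–1152, Birkhäuser, Basel, (1995)

[15] Trudinger N. S., On the Dirichlet problem for Hessian equations, *Acta Math.* **175** (1995), 151–164

[16] Trudinger N. S., Wang X.-J., On locally convex hypersurfaces with boundary, *J. Reine Angew. Math.* **551** (2002), 11–32

[17] White B., The space of $m$-dimensional surfaces that are stationary for a parametric elliptic functional, *Indiana Univ. Math. J.* **36** (1987), 567–602

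[18] Yau S.-T., On the Ricci curvature of a compact Kähler manifold and the complex Monge-Ampère equation I, *Comm. Pure Appl. Math.* **31** (1978), 339–411
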